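\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pspace}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\guard}{\mathrm{Guard}}
\newcommand{\switch}{\mathrm{Switch}}
\newcommand{\drain}{\mathrm{Drain}}

\title{The Complexity of Online List Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In list coloring, all lists are known before any vertex is colored. In its
online version, called \emph{paintability} and introduced by Schauz and by Zhu
in 2009, an adversary reveals the lists one color at a time, and each color
must be used on the spot. Offline choosability is $\Pi_2^p$-complete, but the
complexity of the online problem has remained open. We show that it is
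$\pspace$-complete, even for bipartite graphs in which all vertices but one
have lists of size at most four. We also show that deciding whether the paint
number of a given graph is at most a given integer $k$ is $\pspace$-complete,
even for $k$-chromatic graphs whose paint number is either $k$ or $k+1$. The
main step is to force an adversary who may present any vertices at any time to
follow the order of a quantifier prefix.
\end{abstract}

\section{Introduction}

Graph coloring is a basic model for assigning conflicting tasks to time slots.
List coloring adds the constraint that each task is available only in certain
slots. A graph is \emph{$k$-choosable} if it can be properly colored from every
assignment of lists of size $k$. Erd\H{o}s, Rubin, and Taylor~\cite{ERT80}
showed that choosability with prescribed list sizes is $\Pi_2^p$-complete, and
Gutner and Tarsi~\cite{GT09} showed this for each fixed $k\geq 3$ and bipartite
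graphs.

Choosability assumes that the lists are available in full. Schauz~\cite{Sch09}
and Zhu~\cite{Zhu09} removed this assumption. In their \emph{painting game},
Lister announces which vertices have the next color on their lists, and Painter
must decide at once which of them receive it. The least list size with which
Painter always succeeds is the \emph{paint number}, or online choice number,
$\chi_P(G)$. This parameter has been studied intensively (see the
survey~\cite{VSN26}). For example, the Alon--Tarsi theorem extends to
it~\cite{Sch10}, and it can exceed the choice number by an unbounded
amount~\cite{DGK16}. Zhu~\cite{Zhu09} characterized the graphs of paint number
at most two. However, we know of no earlier classification of the complexity of
computing it. The closest hardness result is that of B\"ohm and
Vesel\'y~\cite{BV18}, building on Kudahl~\cite{Kud15}: computing the online
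chromatic number is $\pspace$-complete. That is a different game, in which
vertices arrive one at a time and their identities are hidden. In the painting
game the graph is fully visible.

Our question is motivated in part by the work of Hemaspaandra, Hemaspaandra, and
Rothe~\cite{HHR17} on online control of elections. Their chair must delete,
add, or place in one of two groups each voter as that voter arrives. They read
the chair's task as a string of alternating quantifiers. They obtain
$\pspace$-hardness by letting each phase of the election set one variable by an
irrevocable choice of the chair and the next by a choice of the adversary. Our
reduction has a similar shape. In each main phase of our game, one player partitions four
objects into two groups, which sets one variable, and the other player selects
a group, which sets the next.

In \cite{HHR17}, the order of the voters is part of the input and supplies the
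order of the quantifiers. The painting game has no such order. Lister may
present any part of the graph at any time, and many parts at once. Most of this
paper is devoted to making such moves lose. Our tool is a weight function in
the style of Erd\H{o}s and Selfridge~\cite{ES73}, on graphs that generalize the
unbalanced complete bipartite graphs analyzed by Carraher et al.~\cite{CLM14}.

We prove that paintability with prescribed list sizes is $\pspace$-complete,
even for bipartite graphs in which only one list has size greater than four
(Theorem~\ref{thm:main}). From this we derive that computing the paint number
is $\pspace$-hard, and that recognizing the graphs whose paint number equals
their chromatic number is $\pspace$-complete (Theorem~\ref{thm:uniform}). So
online list coloring is strictly harder than offline list coloring unless
$\pspace=\Pi_2^p$. In our results the largest list size is part of the input.
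We do not settle the case of a fixed list size $k\geq3$.

\section{Motivation}

This section is informal, and no proof depends on it.

Consider an office that must interview a number of applicants, some pairs of
whom cannot be seen on the same day. Each applicant promises to be available on
$k$ days but does not say which. Every morning the office learns who is
available, and it picks a conflict-free group to interview. How large must $k$
be to guarantee that everyone is seen? The answer is the paint number of the
conflict graph. Scheduling of this kind is an application proposed by
Schauz~\cite{Sch10}.

To see why hardness is not routine, suppose we try to transmit a truth value
along a path of vertices with lists of size two. Before doing anything else,
Lister can offer a color to two adjacent vertices in the middle of the path.
Painter can color only one of them, and the other is left with a single chance.
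She has thus committed herself to the value on this wire before its input is
known. By doing this on every wire, Lister can extract her choices first and
make his own afterward. The alternation disappears.

We therefore give Lister a budget with nothing to spare. The graph carries a
total weight, and he can win only if he never lets it drop. Whenever he presents
a single choice to Painter, her two options must have exactly the same weight.
Parity can then forbid a move: three objects of equal weight cannot be divided
evenly until one of them has been dealt with elsewhere. From this we build a
five-object gadget that says ``$b$ must wait until $a$ or $c$ has been
presented.'' Copies of this gadget enforce the order of the quantifiers, and
they also evaluate the formula.

\section{Preliminaries}

We use standard notions of complexity theory, and completeness refers to
polynomial-time many-one reductions. We rely on two classical results.
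Alternating polynomial time equals $\pspace$~\cite{CKS81}, and deciding the
truth of $\exists y_1\forall x_1\cdots\exists y_n\forall x_n\,\varphi$, with
$\varphi$ in conjunctive normal form, is $\pspace$-complete~\cite{SM73}.

\subsection{Online List Coloring}

Let $G$ be a graph in which each vertex $v$ holds $f(v)$ \emph{tokens}. In each
round, Lister \emph{marks} a nonempty set $M$ of vertices and Painter
\emph{colors} an independent set $I\subseteq M$. The vertices of $I$ are
deleted, and each vertex of $M\setminus I$ loses a token. Lister wins as soon
as some vertex has no token left. Painter wins when all vertices are deleted.
The pair $(G,f)$ is \emph{paintable} if Painter has a winning strategy, and
$\chi_P(G)$ is the least $k$ for which $G$ is paintable with $k$ tokens on every
vertex. The problem \textsc{Paintability} asks whether a given pair $(G,f)$ is
paintable.

Call two pairs \emph{equivalent} if both or neither are paintable. The following
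facts are standard (see~\cite{Sch09,Zhu09,CLM14}).

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Deleting vertices or edges, or adding tokens, preserves paintability.
\item Deleting a vertex that has more tokens than neighbors gives an equivalent
pair.
\item Deleting a vertex that has exactly one token, and taking one token from
each of its neighbors, gives an equivalent pair.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, Painter keeps her old strategy. For part~2, given a strategy for
$G-v$, she colors $v$ in the first round in which it is marked and none of its
neighbors is being colored. For part~3, Lister can force the stated change by
marking $v$ and all its neighbors. Conversely, Painter can follow a strategy for
the smaller pair, coloring $v$ when it is marked and treating its neighbors as
unmarked in that one round.
\end{proof}

\subsection{The Term Game}

We will work with a game on set systems. A \emph{position} $P=(X,\T,t)$ consists
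of a finite set $X$ of \emph{variables}, a finite multiset $\T$ of subsets of
$X$, called \emph{terms}, and an integer $t\geq1$. Lister has two kinds of move.

\begin{description}
\item[Question.] Lister picks $R\subseteq X$ and $S\subseteq\T$, not both empty.
The terms in $S$ are \emph{marked}. Painter gives an \emph{answer}
$\hat v\in\{0,1\}$ for each $v\in R$. A term $\tau$ \emph{survives} if
\[
\sum_{v\in\tau\cap R}\hat v=
\begin{cases}1&\text{when $\tau$ is marked,}\\
0&\text{when $\tau$ is unmarked,}\end{cases}
\]
and otherwise it \emph{dies}. The dead terms are deleted, and the variables of
$R$ are deleted from $X$ and from all surviving terms.

\item[Offer.] If $t\geq2$, Lister may pick $S\subseteq\T$. Painter either
\emph{accepts}, moving to $(X,S,1)$, or \emph{declines}, moving to
$(X,\T\setminus S,t-1)$.
\end{description}

Lister wins when $t=1$ and some term is empty. Painter wins if Lister runs out of
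moves without having won. Every move decreases the \emph{size} $|X|+|\T|+t$.

A \emph{split} of $v$ is a question in which $R=\{v\}$ and all marked terms
contain $v$. In a split, Lister divides the terms containing $v$ into two sides,
and Painter chooses the side that survives. No other term is affected.

Let $G_P$ be the following bipartite graph with tokens. Each variable is a
vertex with two tokens. There is one further vertex $z$, with $t$ tokens. Each
term $\tau$ is a vertex with $|\tau|+1$ tokens, adjacent to $z$ and to the
variables in $\tau$.

\begin{lemma}\label{lem:equiv}
$G_P$ is paintable if and only if Painter wins the term game from $P$.
\end{lemma}

\begin{proof}
When $t=1$, Lemma~\ref{lem:basic}(3) shows that $G_P$ is equivalent to the pair
$G_P^-$ obtained by deleting $z$ and taking a token from each term. In that case
we play on $G_P^-$. If Lister has already won at $P$, then $G_P^-$ has a vertex
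without tokens. Otherwise all vertices have tokens, and we use induction on the
size of $P$, the case $X=\T=\emptyset$, $t=1$ being trivial. We need two
computations, in which $R\subseteq X$ and $S\subseteq\T$.

(A) Suppose Lister marks $R\cup S$, and Painter colors a set $Y\subseteq R$
together with all marked terms disjoint from $Y$. The variables in
$R\setminus Y$ now have one token each, and we remove them by
Lemma~\ref{lem:basic}(3). An uncolored term $\tau$ is left with
$|\tau\setminus R|+1$ neighbors and with
\[
|\tau\setminus R|+1+|\tau\cap Y|-[\tau\in S]
\]
tokens, where $[\tau\in S]$ is $1$ if $\tau$ is marked and $0$ otherwise. (In
$G_P^-$ both counts are smaller by one.) Regard $Y$ as the set of variables
answered $1$. The two counts are equal if $\tau$ survives the question $(R,S)$.
Otherwise $\tau$ has more tokens than neighbors, and we remove it by
Lemma~\ref{lem:basic}(2). So the result is equivalent to $G_{P'}$, where $P'$ is
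the position after that question and answer. If $z$ is marked as well but is not
colored, the only difference is that $t$ decreases by one.

(B) Suppose Lister marks $R\cup S\cup\{z\}$ and Painter colors $R\cup\{z\}$. A
term $\tau$ is left with $|\tau\setminus R|$ neighbors and
$|\tau|+1-[\tau\in S]$ tokens. By Lemma~\ref{lem:basic}(2), the result is
equivalent to $G^-_{(X\setminus R,S_0,1)}$, where
$S_0=\{\tau\in S\mid\tau\cap R=\emptyset\}$.

Assume that Lister has a winning move at $P$. If it is a question $(R,S)$, he
marks $R\cup S$. If it is an offer $S$, he marks $S\cup\{z\}$. By
Lemma~\ref{lem:basic}(1), Painter may as well color every marked term that she
can, given her other choices. Then (A), (B), and induction show that she loses.

Assume instead that Painter wins from $P$. If Lister marks $R\cup S$, she uses
her winning answer to the question $(R,S)$ as in (A). If he marks
$R\cup S\cup\{z\}$, she considers the offer $S_0$. If accepting it wins, she
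plays as in (B), reaching a subgraph of $G^-_{(X,S_0,1)}$ up to equivalence.
Otherwise she wins from $(X,\T\setminus S_0,t-1)$. If $R$ is empty, she colors
$S_0$ and reaches the graph of that position. If not, she takes her winning
answer to the question $(R,S\setminus S_0)$ in that position and plays as in
(A), which colors all of $S_0$. In every case the result is paintable by
induction.
\end{proof}

\begin{lemma}\label{lem:single}
If some variable lies in exactly one term, then deleting that term does not
change the winner of the term game.
\end{lemma}

\begin{proof}
In $G_P$, apply Lemma~\ref{lem:basic}(2) first to the variable and then to the
term, and use Lemma~\ref{lem:equiv}.
\end{proof}

\section{General Upper and Lower Bounds}

\begin{theorem}\label{thm:upper}
\textsc{Paintability} is in $\pspace$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(2), we may assume that no vertex has more than
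$|V(G)|$ tokens. The game then lasts at most $|V(G)|^2$ rounds. An alternating
machine can guess Lister's moves universally and Painter's moves existentially.
\end{proof}

We prove the matching lower bound in three steps. We first show that Lister
cannot gain weight on our gadgets, then that he loses by touching them too
early, and finally we assemble them.

\subsection{Gadgets and Weights}

The \emph{weight} of a term is $w(\tau)=2^{-|\tau|}$, and the weight of a
multiset of terms is the sum of their weights. A position $(X,\T,t)$ is
\emph{light} if $w(\T)<t$ and \emph{tight} if $w(\T)=t$.

Each variable will be either \emph{shared} or \emph{private} to one gadget. In
the following table, $p$ and $q$ are private, and the other letters in a row are
distinct shared variables.
\begin{center}
\begin{tabular}{llc}
\toprule
gadget & terms & weight\\
\midrule
$\guard(b\mid a,c)$ & $\{p,a\},\ \{p,b\},\ \{q,b\},\ \{q,c\},\ \{p,q\}$ & $5/4$\\
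$\switch_r(b\mid a,c)$ & $\{p,a\},\ \{p,b\},\ \{q,b\},\ \{q,c\},\ \{p,q,r\}$ & $9/8$\\
$\drain(x,s)$ & $\{p,x\},\ \{p,s\},\ \{p,s\}$ & $3/4$\\
$\mathrm{Pad}(s)$ & $\{s\}$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}
In a guard or switch, $b$ is the \emph{middle} variable and $a,c$ are the
\emph{outer} variables. The first four terms are \emph{legs} and the fifth is
the \emph{bar}. Note that no term contains more than one shared variable.

A \emph{remnant} of a gadget is what remains after some of its terms have been
deleted and some variables have been deleted from all its terms. A gadget from
which nothing has been deleted is \emph{intact}. A position is \emph{regular} if
its terms are partitioned into remnants of gadgets. Moves preserve regularity,
and all positions below are regular.

Fix a question $(R,S)$. We analyze it by letting Painter answer the shared
variables of $R$ by independent fair coins. A \emph{rule} for a remnant
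determines the answers to its private variables in $R$ from these coins and
possibly from further coins. The \emph{gain} of a term is its expected weight
after the question (counting $0$ if it dies) minus its weight before. The gain
of a remnant is the sum of the gains of its terms. Rules for different remnants
can be chosen separately.

Let $\rho(\tau)=|\tau\cap R|$, and call $\tau$ \emph{hot} if it is marked and
$\rho(\tau)\geq2$. A surviving term has its weight multiplied by
$2^{\rho(\tau)}$. This gives the following facts, which we use throughout.
\begin{itemize}
\item If $\rho(\tau)=0$, the gain is $-w(\tau)$ if $\tau$ is marked and $0$
otherwise.
\item If $\rho(\tau)=1$ and the answer is uniformly distributed, the gain is $0$.
\item If $\rho(\tau)=2$, the gain is $0$ exactly when $\tau$ survives with
probability $1/4$. For two independent uniform answers, the gain is $w(\tau)$ if
$\tau$ is hot and $0$ otherwise. For two equal uniform answers, it is $-w(\tau)$
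if $\tau$ is hot and $w(\tau)$ otherwise.
\item For each $v\in\tau\cap R$, once the other answers are fixed, at least one
value of $\hat v$ kills $\tau$.
\end{itemize}
If a term meets $R$ in exactly one private and one shared variable, we call the
shared variable its \emph{partner}. A remnant of a guard or switch is
\emph{joined} (by the question) if its bar is present and $p,q\in R$.

\begin{lemma}\label{lem:nogain}
For every question, every remnant has a rule, called its \emph{standard rule},
with gain at most $0$. For remnants of guards and switches, the following also
hold.
\begin{enumerate}
\item If the remnant is joined, the gain is negative.
\item If it is not joined, each private answer is uniform, and a private
variable in no hot term is answered by an independent coin.
\end{enumerate}
\end{lemma}

\begin{proof}
If the remnant has no private variable in $R$, then all its terms have
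$\rho\leq1$ and there is nothing to prove.

\emph{Drains.} If no term is hot, answer $p$ by a coin. Otherwise let $p$ copy
the answer of whichever of $x$ and $s$ lies in more hot terms of this drain,
preferring $x$ in a tie. If $p$ copies $x$, then $\{p,x\}$ gains $-1/4$ and the
other terms gain at most $1/4$ in total. If $p$ copies $s$ and both terms
$\{p,s\}$ are hot, they gain $-1/2$ in total and the third term gains at most
$1/4$. If $p$ copies $s$ and only one of them is hot, then the third term is not
hot, and the gains are at most $-1/4$, $1/4$, and $0$.

\emph{Guards and switches that are not joined.} No term contains two private
variables of $R$, so we treat each private $v\in R$ separately. The terms at $v$
with $\rho=2$ have distinct partners. Let $\hat v$ be the majority answer among
the partners of the hot terms at $v$, using a coin if there is a tie or no hot
term. With one, two, or three hot terms, each of them survives with probability
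$0$, $1/4$, or $1/4$, respectively. Also, $\hat v$ is uniform and independent of
the other partners. So no term has positive gain.

\emph{Joined guards and switches.} We distinguish cases by the numbers of hot
legs at $p$ and at $q$. Up to symmetry there are four.

\textbf{Case 1: $p$ has no hot leg.} Let $q$ copy $c$ if $\{q,c\}$ is hot.
Otherwise let it copy $b$ if $\{q,b\}$ is hot, and otherwise use a coin. If the
bar is marked, let $\hat p$ be the parity of the other answers in the bar. If it
is unmarked, let $\hat p=1-\hat q$. Then $\hat p$ is uniform and the bar always
dies, so the bar has negative gain. It remains to see that the legs gain at most
$0$ in total. If $q$ does not copy $b$, then $\hat p$ is independent of the
answers to $a$ and $b$, so the legs at $p$ gain at most $0$. The legs at $q$
gain at most $-1/4+1/4$ if $q$ copies $c$, and at most $0$ if it uses a coin. If
$q$ copies $b$, then $\{q,b\}$ gains $-1/4$. The unmarked leg $\{p,b\}$, if
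present, survives only when $\hat p=0$, so it gains at most $1/4$. The other two
legs gain at most $0$.

\textbf{Case 2: $p$ and $q$ have one hot leg each.} Let each copy the partner of
its hot leg. The hot legs gain $-1/2$ in total, and the other legs gain at most
$0$. The bar survives with probability at most $1/2$. Indeed, either $\hat p$ is
uniform and independent of the other answers in the bar, or
$\hat p=\hat q=\hat b$, in which case survival requires $\hat b=0$. No term
weighs more than $1$, so the bar gains less than $1/2$.

\textbf{Case 3: $p$ has one hot leg and $q$ has two.} Let $p$ copy the partner
of its hot leg, so that the legs at $p$ gain at most $-1/4$ in total. If
$\hat b=\hat c$, let $\hat q$ be this common value. Otherwise choose $\hat q$ to
kill the bar. No leg at $q$ survives in the first event, and exactly one does in
the second, so these two legs gain $0$ in total. Given $\hat b=\hat c$, the bar
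survives with probability at most $1/2$, as in Case~2. So it survives with
probability at most $1/4$ overall, and it gains less than $1/4$.

\textbf{Case 4: All four legs are hot.} Set $\hat p=\hat b$ if $\hat a=\hat b$,
and set $\hat q=\hat b$ if $\hat b=\hat c$. If this leaves a private variable
unanswered, use the remaining freedom to kill the bar. As in Case~3, the legs
gain $0$ in total. The bar can survive only if $\hat a=\hat b=\hat c=0$, which
has probability $1/8$. If it contains $r$, then either $r\in R$, and only one
value of $\hat r$ lets it survive, or $r\notin R$, and its new weight is $1/2$.
In all cases its expected new weight is at most half its old weight.

So the total gain is negative in each of the four cases.
\end{proof}

\begin{lemma}\label{lem:light}
Painter wins from every light position.
\end{lemma}

\begin{proof}
An empty term has weight $1$, so Lister has not won in a light position. It
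suffices to show that Painter can keep the position light. She accepts an offer
$S$ if $w(S)<1$ and declines it otherwise. For a question, the standard rules do
not increase the expected weight, so some answer does not increase the weight.
\end{proof}

\subsection{Enforcing an Order}

Call a move in a tight position \emph{fair} if none of Painter's replies gives a
light position. By Lemma~\ref{lem:light}, every other move loses for Lister. An
offer $S$ is fair exactly if $w(S)=1$, and then both replies give tight
positions.

Call an answer to a question \emph{standard} if it has positive probability
under the standard rules. For a fair question, Lemma~\ref{lem:nogain} has the
following consequences.
\begin{itemize}
\item No remnant has a rule with negative gain. In particular, no remnant is
joined.
\item Every term disjoint from $R$ is unmarked, and so it survives unchanged.
(Marking such a term lowers the gain of the standard rule.)
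\item Every standard answer gives a tight position.
\end{itemize}

\begin{lemma}\label{lem:strict}
Consider a question in a tight position, and let $v\in R$ be a private variable
of a remnant of a guard or switch. The question is unfair in each of the
following cases.
\begin{enumerate}
\item[(a)] Some term at $v$ has $\rho=2$, and at most one term at $v$ is hot.
\item[(b)] Two terms at $v$ are hot, and a third term at $v$ has $\rho=1$.
\item[(c)] All terms at $v$ have $\rho=1$, and they cannot be divided into two
sides of equal weight.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the remnant is not joined. We change the standard rule only
at $v$, and it suffices to make the total gain of the terms at $v$ negative.

In (a), take a term at $v$ with $\rho=2$, choosing the hot one if there is one,
and let $u$ be its partner. Set $\hat v=\hat u$ if the term is marked, and
$\hat v=1-\hat u$ otherwise. This term dies, and the others at $v$ gain $0$.

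In (b), follow the two partners if they agree, and otherwise kill the third
term. Each hot term survives with probability $1/4$ and so gains $0$. The third
term also survives with probability $1/4$, and so its gain is negative.

In (c), let the lighter side survive.
\end{proof}

In a remnant of a guard, call a private variable \emph{weak} if it lies in
exactly one term of size two, or if it lies in no term of size two and in an odd
number of terms of size one. Call the remnant a \emph{path} if its terms of size
two are exactly $\{p,a\}$, $\{p,q\}$, and $\{q,c\}$. It is \emph{spoiled} if it
is a path or has a weak variable.

\begin{lemma}\label{lem:spoiled}
Painter wins from every tight position that contains a spoiled remnant.
\end{lemma}

\begin{proof}
Lister has not yet won, since a tight position with $t=1$ and an empty term has
no other terms. By induction on size, it suffices to answer each fair move so
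that the position is again tight and contains a spoiled remnant.

An offer divides the remnant into two parts, and Painter can keep either. If $v$
is weak, it is weak in one of the parts. If the remnant is a path, then either
one part is a path, or the two terms of size two at some private variable are
separated, which makes that variable weak in both parts.

Now consider a fair question, and suppose first that $v$ is weak. Then
$v\notin R$. For otherwise Lemma~\ref{lem:strict}(a) applies if $v$ lies in a
term with $\rho=2$, and Lemma~\ref{lem:strict}(c) applies if it does not. If no
term at $v$ meets $R$, then $v$ remains weak. Otherwise its term of size two
meets $R$, and by Lemma~\ref{lem:nogain}(2) that term survives, as $\{v\}$, with
probability $1/2$. So some standard answer leaves $v$ in an odd number of terms
of size one and in no other term.

Suppose next that the remnant is a path. It is not joined, so by symmetry assume
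$q\notin R$. If exactly one of $p$ and $c$ is in $R$, then $q$ becomes weak. If
both are, then $a\notin R$ by Lemma~\ref{lem:strict}(a), and so $p$ is answered
by an independent coin. The terms $\{p,q\}$ and $\{q,c\}$ then survive
independently with probability $1/2$ each, so some standard answer makes $q$
weak. If neither $p$ nor $c$ is in $R$, then $p$ becomes weak if $a\in R$, and
the remnant remains a path if $a\notin R$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\Gamma$ be an intact guard or switch in a tight position. Each of the
following moves loses for Lister:
\begin{enumerate}
\item an offer that contains a term of $\Gamma$;
\item if $\Gamma$ is a guard, a question that contains its middle variable or
one of its private variables;
\item if $\Gamma$ is a switch, a question that contains one of its private
variables and neither of its outer variables.
\end{enumerate}
\end{lemma}

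\begin{proof}
We may assume that the move is fair.

In part~1 the offer has weight $1$, so it does not contain all of $\Gamma$. The
three terms at $p$ and the three terms at $q$ cover $\Gamma$ and have the bar in
common. So the offer separates one of these triples into one term and two terms.
Painter keeps the side with the single term. This position is tight and has a
variable in exactly one term, so she wins by Lemmas~\ref{lem:single}
and~\ref{lem:light}.

For parts~2 and~3, suppose first that a private variable $v$ is in $R$. Since
$\Gamma$ is not joined, the other private variable is not in $R$. At least one
of the three terms at $v$ has $\rho=1$: the bar in part~2, and the leg with an
outer variable in part~3. The weights of the three terms are $1/4,1/4,1/4$ or
$1/4,1/4,1/8$, and neither triple can be divided evenly. So one of the cases of
Lemma~\ref{lem:strict} applies, contradicting fairness.

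It remains to consider a guard with $b\in R$ and $p,q\notin R$. After any
standard answer, $p$ is weak if $a\in R$, $q$ is weak if $c\in R$, and the
remnant is a path if $a,c\notin R$. Painter wins by Lemma~\ref{lem:spoiled}.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:main}
\textsc{Paintability} is $\pspace$-complete, even for bipartite graphs in which
all vertices but one have two, three, or four tokens, and even if the numbers of
tokens are given in unary.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:upper}. Let
$\Psi=\exists y_1\forall x_1\cdots\exists y_n\forall x_n\,\varphi$ be given. We
construct a tight position $P$ from which Lister wins if and only if $\Psi$ is
true. The theorem then follows from Lemma~\ref{lem:equiv}, since $\pspace$ is
closed under complementation.

\medskip\noindent\textbf{A monotone circuit.}
We represent a pair $(y,x)$ of bits by its \emph{code} $K(y,x)$:
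\[
K(0,0)=\{1,2\},\quad K(0,1)=\{3,4\},\quad K(1,0)=\{1,3\},\quad K(1,1)=\{2,4\}.
\]
Every partition of $\{1,2,3,4\}$ into two sides either has the form
$K(y,0)\cup K(y,1)$, with these two codes as its sides, or has a side that
contains no code.

We build a monotone circuit $C$ with inputs $e_{ij}$, for $1\leq i\leq n$ and
$1\leq j\leq 4$. For each literal on $y_i$ or $x_i$, take the OR, over the two
codes $K$ that make this literal true, of $\bigwedge_{j\in K}e_{ij}$. Substitute
these subcircuits for the literals in
$\varphi\wedge\bigwedge_i(y_i\vee\neg y_i)$. We may assume that each gate is an
AND or an OR of two distinct nodes, where a \emph{node} is an input or a gate.
Let $o$ be the output. Writing $E_i=\{j\mid e_{ij}\text{ is true}\}$, we have:
\begin{itemize}
\item[(C1)] If $E_i=K(y_i,x_i)$ for all $i$, then $C$ outputs the value of
$\varphi$.
\item[(C2)] If some $E_i$ contains no code, then $C$ outputs false.
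\end{itemize}

\medskip\noindent\textbf{The position.}
The shared variables are $r_1,\dots,r_n$, the nodes of $C$, and three more
variables $h$, $h'$, and $s$. We take \emph{two} copies of each of the following
guards, and call them the \emph{original} guards:
\[
\begin{array}{ll}
\guard(r_i\mid r_{i-1},h) & \text{for } 2\leq i\leq n,\\
\guard(e_{ij}\mid r_i,h) & \text{for each input } e_{ij},\\
\guard(g\mid u,v) & \text{for each gate } g=u\vee v,\\
\guard(g\mid u,h)\text{ and }\guard(g\mid v,h) & \text{for each gate } g=u\wedge v,\\
\guard(h\mid o,h')\text{ and }\guard(h'\mid o,h). &
\end{array}
\]
The guards in the last line are the \emph{final} guards. For each input $e_{ij}$
we take one copy of $\switch_{r_i}(e_{ij}\mid h,h')$. For each shared variable
$x\neq s$ we take two copies of $\drain(x,s)$. The total weight so far is a
multiple of $1/2$, and we add $\mathrm{Pad}(s)$ if it is not an integer. Let $t$
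be the resulting total weight.

This position $P$ is regular and tight, and it is computable in polynomial time.
Its terms have size one, two, or three, so $G_P$ has the form stated in the
theorem. Observe that if a question meets a switch only in $r_i$ and the bar
survives, then the switch becomes an intact $\guard(e_{ij}\mid h,h')$. We will
regard $e_{ij}$ as true when this bar dies.

\medskip\noindent\textbf{If $\Psi$ is true, Lister wins.}
He will remove all variables by \emph{balanced} splits, that is, splits whose
two sides have the same weight. These preserve the total weight, so at the end
there are exactly $t$ terms, all empty. He then wins by offering them one at a
time.

We use the following observation.
\begin{quote}
$(*)$ An even, positive number of terms of size two, together with any number of
terms of size one, can be divided into two sides of equal weight.
\end{quote}
Indeed, divide the terms of size one as evenly as possible. If their number is
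even, divide the other terms evenly. If it is odd, give the lighter side two
more terms of size two than the heavier side.

After each split of a shared variable, Lister \emph{clears} certain gadgets by
splitting their private variables. Each of these splits can be balanced by $(*)$.
\begin{itemize}
\item If he has split an outer variable of an intact guard, say $a$, then $p$
lies in exactly two terms of size two. He splits $p$. Then $q$ lies in exactly
two terms of size two, and he splits $q$.
\item If he has split $r_i$ and the bar of one of its switches has died, then $p$
and $q$ each lie in exactly two terms of size two. He splits both.
\item If he has split $x$, then he splits the private variable of each
$\drain(x,s)$.
\end{itemize}
A cleared gadget leaves only terms of size at most one, with no private
variables.

He begins the shared variables with $r_1,\dots,r_n$, in this order. At $r_i$ he
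takes the value $y_i$ prescribed by a winning strategy for the existential
player in $\Psi$, and he divides the four bars at $r_i$ into $K(y_i,0)$ and
$K(y_i,1)$. The set of bars that die is $K(y_i,x_i)$ for some bit $x_i$, which
he treats as the universal player's move. By (C1), the resulting input makes $o$
true. He continues with
\[
\text{the true nodes},\quad h,\quad h',\quad\text{the false nodes},\quad s,
\]
taking each group of nodes in topological order.

In this order, the middle variable of every original guard is preceded by one of
its outer variables. The variable $r_i$ precedes the other shared variables of
its switches. If such a switch becomes a guard, then its middle variable is a
false node, and so is preceded by $h$. Finally, $s$ is last. So, before each
split of a shared variable, every gadget is either intact or cleared, where a
switch that has become a guard is counted as a guard.

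It remains to balance the splits of the shared variables. When $x\neq s$ is
split, its terms of size two are one from each of its two drains and one from
each intact guard in which it is an outer variable. The original guards come in
pairs, which are cleared together. The guards that come from switches number
exactly $2n$, and all are cleared when $h$ is split. So $x$ lies in an even,
positive number of terms of size two, and $(*)$ applies. Its only other terms,
apart from those of size one, are the four bars when $x=r_i$, and these are
divided evenly. When only $s$ remains, every term is $\{s\}$ or empty. The total
weight is the integer $t$, so the number of terms $\{s\}$ is even, and the last
split can be balanced too.

\medskip\noindent\textbf{If $\Psi$ is false, Painter wins.}
Let $A$ be the set of shared variables that have occurred in questions so far.
Painter maintains the following invariant, for some $m\in\{0,\dots,n\}$, until
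she reaches a position that is already known to be winning for her. For
$i\leq m$, let $E_i$ be the set of those $j$ whose bar died when $r_i$ was
answered. For $i>m$, let $E_i=\emptyset$. These sets define the \emph{current
input} of $C$.
\begin{itemize}
\item[(I1)] The position is tight, and every original guard with no outer
variable in $A$ is intact.
\item[(I2)] We have $r_i\in A$ exactly if $i\leq m$. For $i>m$, the four switches
at $r_i$ are intact. For $i\leq m$ and $j\notin E_i$, the switch of $e_{ij}$ is
an intact $\guard(e_{ij}\mid h,h')$.
\item[(I3)] We have $h,h'\notin A$, and every node in $A$ is true on the current
input.
\item[(I4)] Either one of $E_1,\dots,E_m$ contains no code, or $E_i=K(y_i,x_i)$
for all $i\leq m$ and the formula obtained from $\Psi$ by substituting these
values is false.
\end{itemize}
The invariant holds initially with $m=0$. By (I4), (C1), and (C2), the output
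$o$ is false on the current input. So $o\notin A$, and the final guards are
intact. In particular $t=w(\T)>1$, so Lister has not won. Since the game is
finite, it suffices to show that Painter can answer every fair move by winning
or by restoring the invariant.

Call the gadgets that (I1) and (I2) require to be intact \emph{protected}. If an
offer contains a term of a protected gadget, Painter wins by
Lemma~\ref{lem:order}(1). Otherwise she declines, and the invariant persists.

Now consider a fair question $(R,S)$. By Lemma~\ref{lem:order}(2), we may assume
that $R$ contains no middle or private variable of a protected guard. The final
guards then give $h,h'\notin R$. So by Lemma~\ref{lem:order}(3), we may also
assume that $R$ contains no private variable of a protected switch. The guards
$\guard(r_i\mid r_{i-1},h)$ show that $R$ contains no $r_i$ other than possibly
$r_{m+1}$.

Every node in $R$ is true on the current input. For an input $e_{ij}\in R$, the
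guard $\guard(e_{ij}\mid r_i,h)$ is not protected, so $i\leq m$, and then
$j\in E_i$ by (I2). For a gate in $R$, its guards are not protected either. So an
OR gate has a predecessor in $A$, and an AND gate has both predecessors in $A$.
These predecessors are true by (I3).

Since the question is fair, terms disjoint from $R$ are unchanged. So a protected
gadget remains intact unless it is an original guard with an outer variable in
$R$, in which case (I1) no longer requires it, or it is a switch at
$r_{m+1}\in R$. If $r_{m+1}\notin R$, any standard answer therefore restores the
invariant.

Suppose that $r_{m+1}\in R$. Its four switches meet $R$ only in $r_{m+1}$, so the
two values of $\hat r_{m+1}$ make $E_{m+1}$ either side of a partition of
$\{1,2,3,4\}$. Each value occurs in some standard answer. If an earlier $E_i$
contains no code, Painter may take either. If one of the two sides contains no
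code, she makes it $E_{m+1}$. Otherwise the sides are $K(y,0)$ and $K(y,1)$ for
some bit $y$. By (I4), there is a bit $x$ such that substituting $y_{m+1}=y$ and
$x_{m+1}=x$ leaves a false formula, and she makes $E_{m+1}=K(y,x)$. In each case
(I4) holds for $m+1$. The switches whose bars survive become intact guards, and
true nodes remain true because $C$ is monotone. So the invariant is restored.
\end{proof}

\section{Online List Coloring with Lists of Equal Size}

We now pass from prescribed numbers of tokens to the paint number itself. The
second step of the proof, which takes several copies of a graph and adds a common
neighbor, adapts a device from reductions for choosability (see~\cite{GT09}).

\begin{theorem}\label{thm:uniform}
Given a graph $H$ and an integer $k$, deciding whether $\chi_P(H)\leq k$ is
$\pspace$-complete. This holds even if $\chi(H)=k$ and $\chi_P(H)\leq k+1$. In
particular, deciding whether $\chi_P(H)=\chi(H)$ is $\pspace$-complete.
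\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{thm:upper}. Let $(G,f)$ be the pair $G_P$
constructed in the proof of Theorem~\ref{thm:main}, and let $k=\max(t,4)$.

\emph{Step 1: Reducing to $k-1$ or $k$ tokens.} A \emph{stopper} is a clique on
$k$ vertices. One of them, the \emph{port}, has $k$ tokens, and the others have
$k-1$. A stopper is paintable by Lemma~\ref{lem:basic}(2), deleting the port
first. If the port loses a token, it is no longer paintable, since Lister can
mark all its remaining vertices in each of $k-1$ rounds.

We claim that giving a vertex $v$ one more token and joining it to the port of a
new stopper yields an equivalent pair. If the old pair is paintable, Painter
plays separately on it and on the stopper, treating $v$ as unmarked in the round
in which she colors the port. This costs $v$ at most its extra token. If the old
pair is not paintable, Lister follows his winning strategy on it. Either he wins
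outright, or $v$ is left with only its extra token. In the latter case he marks
$v$ and the port. Painter must color $v$, the port loses a token, and Lister wins
on the stopper.

Attach $k-f(v)$ stoppers in this way to each vertex $v$ of $G$. The resulting
pair $(G',f')$ is equivalent to $(G,f)$. Let $L$ be the set of its non-port
stopper vertices. These have $k-1$ tokens, and all other vertices have $k$.

\emph{Step 2: Reducing to $k$ tokens.} Let $H$ consist of $k$ disjoint copies of
$G'$ and a new vertex $u$, adjacent to all the copies $L_1,\dots,L_k$ of $L$.
Give every vertex $k$ tokens.

Suppose $(G',f')$ is paintable. By Lemma~\ref{lem:basic}(3), $H$ is paintable
even if $u$ has just one token, so $\chi_P(H)\leq k$. Suppose $(G',f')$ is not
paintable. Lister marks $\{u\}\cup L_j$ for $j=1,2,\dots$, until Painter colors
$u$. She must do so for some $j\leq k$. At that moment the $j$th copy has become
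exactly $(G',f')$, and Lister wins on it. So $\chi_P(H)\leq k$ if and only if
$(G,f)$ is paintable, and $H$ has polynomial size.

Finally, $H$ contains a clique on $k$ vertices. To color it with $k$ colors, use
color $1$ on $u$ and on the ports, colors $2,\dots,k$ on the rest of each stopper,
and colors $2$ and $3$ on the bipartite copies of $G$. So $\chi(H)=k$. With $k+1$
tokens everywhere, Lemma~\ref{lem:basic}(2) deletes first the stopper vertices,
which have degree $k$, then the terms, which are left with degree at most four,
and then the remaining vertices, which are isolated. So $\chi_P(H)\leq k+1$.
Since $\chi_P\geq\chi$ always holds, the last assertion follows as well.
\end{proof}

\section{Conclusions and Open Questions}

We studied online list
coloring, and we showed that paintability and the paint number give rise to
$\pspace$-complete decision problems. Hardness persists for bipartite graphs with
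a single long list, and for distinguishing $\chi_P=\chi$ from $\chi_P=\chi+1$.
In particular, unless $\mathrm{NP}=\pspace$, no certificate of polynomial size
that can be checked in polynomial time characterizes paintability.

The main remaining question is the complexity of deciding $\chi_P(G)\leq k$ for
a fixed $k\geq3$. Our proof needs the many tokens of the vertex $z$: they make
every fair offer too small to contain a whole guard, so that Lister cannot
separate the guards from the formula. It would also be interesting to know
whether the paint number is $\pspace$-hard to compute on bipartite graphs, and
whether the same method of enforcing an order applies to other games in which one
player chooses what is presented next, such as Waiter--Client games.

\end{document}
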